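\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Cr}{C^{r}}

\begin{document}

\title[A short proof of the Mr\v{c}un--\v{S}emrl theorem]
      {A short proof of the Mr\v{c}un--\v{S}emrl theorem
       on multiplicative bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58A05; Secondary 46E25}

\begin{abstract}
We give a short proof that the multiplicative bijections between
algebras of real $\Cr$-functions on Hausdorff manifolds of positive
dimension are the pullbacks by diffeomorphisms. It uses only bump
functions and elementary calculus, and is the same for all
$1\leq r\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

A manifold can be recovered from its algebra of differentiable
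functions, and every isomorphism between two such algebras comes from
a diffeomorphism. Grabowski \cite{Grabowski} and Mr\v{c}un
\cite{Mrcun} proved this for arbitrary Hausdorff manifolds. One may ask
how much survives if addition is forgotten. For continuous functions,
where the question was studied by Milgram \cite{Milgram}, there are
non-linear multiplicative bijections, such as $g\mapsto g^{3}$.
Mr\v{c}un and \v{S}emrl \cite{MrcunSemrl} discovered that for
differentiable functions there are none.

\begin{theorem} \label{theorem1}
Suppose that $1\leq r\leq\infty$, that $M$ and $N$ are Hausdorff
$\Cr$-manifolds of positive dimension, and that
$\calB\colon\Cr(N)\to\Cr(M)$ is a multiplicative bijection. Then there
is exactly one $\Cr$-diffeomorphism $\phi\colon M\to N$ with
\[ \calB(g)=g\circ\phi \qquad\text{for all } g\in\Cr(N). \]
Consequently, $\calB$ is an isomorphism of algebras.
\end{theorem}

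All functions are real-valued. No connectedness, paracompactness or
countability condition is placed on the manifolds.

The theorem was proved in \cite{MrcunSemrl} for finite $r$. There the
map $\phi$ is obtained from the characteristic sequences of
\cite{Mrcun}. Whitney's extension theorem then shows that the additive
map $\calA(g)=\ln\calB(\exp g)$ factors through jets. Next, $\calA$ is
represented as a differential operator off a discrete set, and Taylor's
formula shows that its order is zero. The case $r=\infty$ was settled
by F.~and J.~Cabello S\'anchez \cite{Cabello}. Artstein-Avidan, Faifman
and Milman \cite{AFM} gave another proof, which also rests on Whitney's
theorem and on a description of additive functionals on jets.

The proof in this note needs none of these tools and quotes no earlier
result on the problem. It has two lemmas. In the first, $\phi$ is found
by following a single function with a single zero. The key step is to
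pull back the difference $\calB(g)-\calB(h)$, which shows at once that
$\calB$ is local. In the second, one explicit power series shows that
$\calA$ is monotone. This determines $\calA$ before any derivative of
it has to be considered.

Several ingredients are borrowed. Functions with a single zero were
used for algebra isomorphisms in \cite{Grabowski}. They were combined
with divisibility in \cite[Section 2.1]{AFM}, in a longer argument that
works for finite $r$ and in some one-dimensional cases. The map $\calA$
and the final test of the exponent along a path come from
\cite{MrcunSemrl}, where functions are also glued along a convergent
sequence in order to contradict continuity. Gluing increasing powers of
one function is a device that we remember from the literature on
semigroups of continuous and Lipschitz functions
(cf.\ \cite{Milgram,CabelloLip}), and we do not claim it as new. We were
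not able to consult the full text of \cite{Cabello}. As we recall it,
that proof passes through order-preserving bijections and Shirota's
lattices of regular open sets \cite{Shirota}, neither of which needs to
be developed here. It may well contain a counterpart of
Lemma~\ref{lemma3}.

\section{Proof of the main theorem} \label{section2}

Let $M$, $N$ and $\calB$ be as in Theorem~\ref{theorem1}. Being an
isomorphism of semigroups, $\calB$ preserves $0$, $1$ and
invertibility, and the invertible functions are those without zeros.
The inverse $\calB^{-1}$ satisfies the same hypotheses, and this is
what we mean by symmetry.

On a Hausdorff manifold, a $\Cr$-function with compact support in a
chart extends by zero to a global $\Cr$-function. So bump functions are
available, and any $\Cr$-function defined near a point agrees near that
point with a global one. In particular, for every $y\in N$ there is a
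function $z\in\Cr(N)$ whose only zero is $y$. One may take
$z=1-\chi+\chi\rho$, where $\rho$ is the sum of the squares of
coordinates centred at $y$, and $\chi$ is a bump function in that chart
with $0\leq\chi\leq1$ and $\chi(y)=1$.

\begin{lemma} \label{lemma2}
There is a homeomorphism $\phi\colon M\to N$ such that, whenever
$y=\phi(x)$ and $g,h\in\Cr(N)$,
\begin{enumerate}
\item[(i)] if $g=h$ near $y$, then $\calB(g)(x)=\calB(h)(x)$;
\item[(ii)] $g(y)\neq0$ if and only if $\calB(g)(x)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in N$ and a function $z\in\Cr(N)$ whose only zero is $y$. Since
$z$ is not invertible, $\calB(z)$ vanishes at some point $x\in M$. We
check (i) and (ii) for this pair of points.

Suppose that $g=h$ near $y$. Take a bump function $u$ with $u(y)\neq0$
and $ug=uh$, and put
\[ w=\calB^{-1}\bigl(\calB(g)-\calB(h)\bigr). \]
Then $\calB(uw)=\calB(ug)-\calB(uh)=0$, so $uw=0$. Thus $w$ vanishes
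near $y$, and so $w=zv$ for some $v\in\Cr(N)$. Hence
$\calB(g)-\calB(h)=\calB(z)\calB(v)$ vanishes at $x$. This is (i).

If $g(y)\neq0$, then $gh=1$ near $y$ for some $h\in\Cr(N)$, and (i)
gives $\calB(g)(x)\calB(h)(x)=1$. This proves the first implication in
\[ g(y)\neq0 \;\Longrightarrow\; \calB(g)(x)\neq0
   \;\Longrightarrow\; g(y')\neq0
   \qquad (g\in\Cr(N)). \]
The same argument, applied to $\calB^{-1}$ and $x$, provides a point
$y'\in N$ for which the second one holds. Taking for $g$ a function
whose only zero is $y'$, we see that $y'=y$. This is (ii).

Bump functions show that each of the points $x$, $y$ in (ii) determines
the other. Every $y$ occurs in such a pair, and by symmetry so does
every $x$. Thus (ii) defines a bijection $\phi\colon x\mapsto y$. It
carries the set $\{\calB(g)\neq0\}$ onto $\{g\neq0\}$. These sets form
bases of the two topologies, so $\phi$ is a homeomorphism.
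\end{proof}

By (ii), the homeomorphism associated with $\calB^{-1}$ is $\phi^{-1}$.

Since $N$ has positive dimension, for every $y\in N$ there are a
$\Cr$-path $\gamma\colon(-1,1)\to N$ and a function $\xi\in\Cr(N)$ with
\begin{equation} \label{equation1}
\gamma(0)=y, \qquad \xi(\gamma(t))=t \quad\text{for } |t|<1.
\end{equation}
Indeed, take the first axis of a chart onto $\RR^{d}$ centred at $y$,
and cut off the first coordinate outside the unit ball.

\begin{lemma} \label{lemma3}
If $g\in\Cr(N)$ and $|g(\phi(x))|<1$, then $|\calB(g)(x)|\leq1$.
\end{lemma}

\begin{proof}
Choose $\beta\in C^{\infty}(\RR)$, supported in
$[-\frac14,\frac14]$ and equal to $1$ near $0$, and let
\[ F(s,t)=\sum_{n=1}^{\infty}\beta(n^{2}s-n)\,t^{n}
   \qquad (s\in\RR,\ |t|<1). \]
For $|t|\leq c$, where $0<c<1$, the derivative
$\partial_{s}^{j}\partial_{t}^{k}$ of the $n$-th term is bounded by
$\|\beta^{(j)}\|_{\infty}\,n^{2j+k}c^{n-k}$. These bounds are summable
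over $n$, so $F$ is of class $C^{\infty}$. The coefficient of $t^{n}$
is supported in the interval $|s-1/n|\leq1/(4n^{2})$, and these
intervals are disjoint. Therefore $F(s,t)=t^{n}$ for all $s$ near $1/n$.

By Lemma~\ref{lemma2}\,(i) we may multiply $g$ by a bump function and
assume that $|g|<1$ on all of $N$. Take $\gamma$ and $\xi$ as in
(\ref{equation1}) for $y=\phi(x)$. The function $G=F(\xi,g)$ belongs to
$\Cr(N)$ and equals $g^{n}$ near $\gamma(1/n)$, for every $n\geq2$. At
the points $x_{n}=\phi^{-1}(\gamma(1/n))$, Lemma~\ref{lemma2}\,(i)
therefore gives
\[ \calB(G)(x_{n})=\bigl(\calB(g)(x_{n})\bigr)^{n}. \]
Since $x_{n}\to x$, the left side converges. The right side would be
unbounded if $|\calB(g)(x)|>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
The positive functions are exactly the invertible squares, so $\calB$
and $\calB^{-1}$ preserve them. Hence $\calA(g)=\ln\calB(\exp g)$
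defines an additive, and thus $\QQ$-linear, bijection
$\calA\colon\Cr(N)\to\Cr(M)$. Put $p=\calA(1)$ and $q=\calA^{-1}(1)$.

Let $x\in M$ and $y=\phi(x)$. By Lemma~\ref{lemma3}, $g(y)<0$ implies
$\calA(g)(x)\leq0$. Given any $g\in\Cr(N)$ and rational numbers
$a<g(y)<b$, we apply this to $a-g$ and $g-b$, and get
$a\,p(x)\leq\calA(g)(x)\leq b\,p(x)$. Letting $a$ and $b$ tend to
$g(y)$, we obtain
\begin{equation} \label{equation2}
\calA(g)=p\cdot(g\circ\phi).
\end{equation}
In particular $p\cdot(q\circ\phi)=1$, so $p$ has no zeros. Then
$g\circ\phi=\calA(g)/p$ is of class $\Cr$ for every $g\in\Cr(N)$, and
therefore so is $\phi$. By symmetry, $\phi$ is a $\Cr$-diffeomorphism.

If $g(y)>0$, then $g=\exp h$ near $y$ for some $h\in\Cr(N)$. So
(\ref{equation2}) and Lemma~\ref{lemma2}\,(i) yield
\begin{equation} \label{equation3}
\calB(g)(x)=g(\phi(x))^{p(x)}
\qquad\text{whenever } g(\phi(x))>0.
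\end{equation}
To determine $p(x)$, take $\gamma$ and $\xi$ as in (\ref{equation1})
and put $\delta=\phi^{-1}\circ\gamma$. The function
$\calB(\xi)\circ\delta$ is differentiable, and it vanishes at $0$ by
Lemma~\ref{lemma2}\,(ii). By (\ref{equation3}), its difference quotient
at $0$ is $t^{p(\delta(t))-1}$ for $t>0$. This has a finite limit as
$t\downarrow0$, which forces $p(x)\geq1$. Thus $p\geq1$ on $M$, and
$q\geq1$ on $N$ by symmetry. Since $p\cdot(q\circ\phi)=1$, we have
$p=1$.

We now know that $\calB(g)(x)=g(y)$ whenever $g(y)\geq0$. Moreover
$\calB(-g)=\calB(-1)\calB(g)$, and $\calB(-1)(x)=\pm1$ because
$\calB(-1)^{2}=1$. The plus sign would give $\calB(g)(x)=|g(y)|$ for
all $g$, which is impossible since $\calB$ is onto. So the sign is
minus, and $\calB(g)(x)=g(\phi(x))$ for all $g$ and $x$. Finally,
$\phi$ is unique because $\Cr(N)$ separates the points of $N$.
\end{proof}

\begin{thebibliography}{9}

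\bibitem{AFM}
S. Artstein-Avidan, D. Faifman and V. Milman,
\emph{On multiplicative maps of continuous and smooth functions},
Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050,
Springer, Heidelberg, 2012, 35--59; arXiv:1111.4658.

\bibitem{Cabello}
F. Cabello S\'anchez and J. Cabello S\'anchez,
\emph{Some preserver problems on algebras of smooth functions},
Ark. Mat. \textbf{48} (2010), 289--300.

\bibitem{CabelloLip}
F. Cabello S\'anchez and J. Cabello S\'anchez,
\emph{Multiplicative semigroups of Lipschitz functions},
Extracta Math. \textbf{25} (2010), 239--247.

\bibitem{Grabowski}
J. Grabowski,
\emph{Isomorphisms of algebras of smooth functions revisited},
Arch. Math. (Basel) \textbf{85} (2005), 190--196; arXiv:math/0310295.

\bibitem{Milgram}
A. N. Milgram,
\emph{Multiplicative semigroups of continuous functions},
Duke Math. J. \textbf{16} (1949), 377--383.

\bibitem{Mrcun}
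J. Mr\v{c}un,
\emph{On isomorphisms of algebras of smooth functions},
Proc. Amer. Math. Soc. \textbf{133} (2005), 3109--3113;
arXiv:math/0309179.

\bibitem{MrcunSemrl}
J. Mr\v{c}un and P. \v{S}emrl,
\emph{Multiplicative bijections between algebras of differentiable
functions},
Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007), 471--480;
arXiv:math/0606456.

\bibitem{Shirota}
T. Shirota,
\emph{A generalization of a theorem of I.~Kaplansky},
Osaka Math. J. \textbf{4} (1952), 121--132.

\end{thebibliography}

\end{document}
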